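\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}{Assumption}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\T{\mathbb{T}}
\def\P{{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\indiq{{\bf 1}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title[Stability and oscillations for interacting neurons]{Stability, oscillations and long time fluctuations for mean field systems of spiking neurons}
\author{Claude}
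\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean field limit of a purely excitatory network of leaky neurons with reset and without external input. The spiking rate is an arbitrary smooth nondecreasing function of the potential, and the synaptic weight $h$ is arbitrary. The active equilibria correspond to the solutions of a scalar equation $J(a)=h.$ We prove that such an equilibrium is exponentially stable if $J'(a)>0$ and unstable if $J'(a)<0.$ Stability is therefore never lost through a Hopf bifurcation. We then prove that the network can nevertheless oscillate: for suitable nondecreasing rates, the limit equation has any prescribed number of coexisting stable limit cycles. Finally, the system of $N$ neurons stays near each of these attractors during a time exponential in $N,$ and at a stable equilibrium its fluctuations are stationary and Gaussian on this time scale.

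\textbf{AMS Classification:} 60K35; 60F05; 45D05; 92B20
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the long time behavior of a network of $N$ excitatory neurons. Their membrane potentials $X^N_t=(X^{N,1}_t,\ldots,X^{N,N}_t)\in\R_+^N$ form a Markov process with generator
$$L^N\varphi(x)=-\alpha\sum_{i=1}^Nx^i\partial_{x^i}\varphi(x)+\sum_{i=1}^Nf(x^i)\Big(\varphi\big(x-x^ie_i+\tfrac hN\textstyle\sum_{j\ne i}e_j\big)-\varphi(x)\Big).$$
Potentials leak at rate $\alpha>0.$ A neuron with potential $x$ spikes at rate $f(x),$ returns to $0,$ and gives $h/N>0$ to each of the others.

The mean field limit was obtained in \cite{dglp}, \cite{fl} and \cite{rt}, and L\"ocherbach \cite{eva} proved the associated central limit theorem. These results concern bounded time intervals. To go further one has to know which states of the limit equation are stable, and whether they are all stationary. We answer the first question for all nondegenerate active equilibria, and we show that the answer to the second is negative.

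\subsection{The model}
We work under the following condition.

\begin{ass}\label{ass}
$f\in C^3_b$ is nondecreasing, and $f(x)>0$ for all $x>0.$
\end{ass}

As $N\to\infty,$ the empirical measure $\mu^N_t=\frac1N\sum_i\delta_{X^{N,i}_t}$ approaches the law $g_t$ of the solution of
\begin{equation}\label{eq:limit}
\bar X_t=\bar X_0+\int_0^t(a_s-\alpha\bar X_s)ds-\int_{[0,t]\times\R_+}\bar X_{s-}\indiq_{\{z\le f(\bar X_{s-})\}}\pi(ds,dz),\qquad a_s=h\,g_s(f),
\end{equation}
where $\pi$ is a Poisson measure of intensity $ds\,dz.$ We call $a_s$ the \emph{input}. Let $d$ be the bounded Lipschitz distance. By \cite[Section 2]{cormier}, equation \eqref{eq:limit} is well posed for every initial law, and two solutions satisfy
\begin{equation}\label{eq:lip}
\sup_{t\le T}d(g_t,\tilde g_t)\le C_T\,d(g_0,\tilde g_0).
\end{equation}

For a constant input $a>0,$ put
$$x_a(t)=\frac a\alpha(1-e^{-\alpha t}),\qquad H_a(t)=e^{-\int_0^tf(x_a(s))ds},\qquad J(a)=a\int_0^\infty H_a(t)dt .$$
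Thus $J(a)$ is the mean amount of input that a neuron needs to produce one spike. An invariant law $g$ of \eqref{eq:limit} is called an \emph{active equilibrium} if $g(f)>0.$ By \cite{ctv} and \cite{cormier}, the active equilibria are exactly the laws
\begin{equation}\label{eq:ga}
g^a(\varphi)=\frac ah\int_0^\infty\varphi(x_a(t))H_a(t)dt\qquad\mbox{with } J(a)=h .
\end{equation}

Convergence to equilibrium has been proved without leakage in \cite{fl}, for weak interaction in \cite{ctv}, and for a saturating linear rate and strong interaction in \cite{lm}. For general $h,$ Cormier \cite{cormier} showed that $g^a$ is locally stable when the zeros of an explicit holomorphic function lie to the left of the imaginary axis. He verified this under a structural condition, which for our model reads $f\ge\alpha$ and so excludes every rate with $f(0)=0.$ For $f(x)=x^2,$ where there can be two active equilibria, he conjectured that one is stable and the other unstable.

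The difficulty lies in the complex zeros. In \cite{hopf}, such zeros cross the imaginary axis and create periodic solutions, for neurons driven by an external input. Numerical evidence of the same effect in the presence of electrical synapses is given in \cite{dv}. For \eqref{eq:limit} itself, we know of no earlier result that locates the zeros for general rates, and of no example of a periodic solution.

We locate the zeros by means of a theorem of Barlow, Marshall and Proschan \cite{bmp} on increasing hazard rates. The result rules out the usual route to stable oscillations. Our cycles are instead of large amplitude, and we obtain them by averaging near a degenerate equation with infinitely many neutral modes. For this we use the cumulated input as a clock, a device employed in \cite{dz} to continue solutions of another neuron model after blow-up.

\subsection{General notation}
$C^k_b$ is the space of $C^k$ functions on $\R_+$ for which $\|\varphi\|_k=\max_{j\le k}\|\varphi^{(j)}\|_\infty$ is finite, and $d(\mu,\nu)=\sup\{(\mu-\nu)(\varphi):\|\varphi\|_1\le1\}.$ The Laplace transform is $\hat u(z)=\int_0^\infty e^{-zt}u(t)dt.$ The circle $\T=\R/2\pi\mathbb Z$ carries its uniform probability, and $v_j$ is the $j$-th Fourier coefficient of a function $v$ on $\T.$ The constants $C,\kappa>0$ may vary from line to line.

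\section{Main results}
\subsection{Stability of the equilibria}
Fix $a>0$ with $J(a)=h.$ Write $H=H_a$ and $\ell(t)=f(x_a(t)).$ The characteristic function of \cite{cormier} is $F=\hat S,$ where
\begin{equation}\label{eq:S}
S=H-\Psi,\qquad\Psi(u)=\int_0^\infty e^{\alpha t}H(t+u)\,[\ell(t+u)-\ell(t)]\,dt .
\end{equation}

\begin{theorem}\label{theo:stab}
Grant Assumption \ref{ass}, let $\alpha,h>0,$ and let $J(a)=h.$
\begin{enumerate}
\item If $J'(a)>0,$ then $F$ has no zero in $\{\Re z\ge0\}.$ There are $r,C,\kappa>0$ such that $d(g_0,g^a)\le r$ implies $d(g_t,g^a)\le Ce^{-\kappa t}d(g_0,g^a)$ for all $t\ge0.$
\item If $J'(a)<0,$ then $F$ has exactly one positive zero, and no zero has a larger real part. There are $r>0$ and initial laws arbitrarily close to $g^a$ for which $\sup_td(g_t,g^a)>r.$
\end{enumerate}
\end{theorem}

\begin{remark}
If $g_0$ is carried by $[0,R],$ potentials stay below $\max(R,(a+1)/\alpha)$ as long as the input stays below $a+1.$ By truncation, Theorem \ref{theo:stab} thus extends to unbounded $C^3$ rates, such as those of \cite{eva}, for initial laws carried by a fixed interval $[0,R]$ with $R\ge a/\alpha.$ In particular, the conjecture of \cite{cormier} holds at every regular value of $J.$
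\end{remark}

\subsection{Stable oscillations}
By Theorem \ref{theo:stab}, equilibria are stable or unstable exactly as they would be for the scalar equation $\dot a=h-J(a).$ The global dynamics can be very different.

\begin{theorem}\label{theo:cycles}
Let $\alpha,h>0$ and $n\ge1.$ There is a $C^\infty$ rate $f$ satisfying Assumption \ref{ass}, with $f(0)=0,$ for which \eqref{eq:limit} has $n$ periodic solutions with distinct orbits. Each of them, say $\bar g,$ has the following properties.
\begin{enumerate}
\item $\max_t\bar g_t(f)>20\min_t\bar g_t(f)>0.$
\item There are $r,C,\kappa>0$ such that, whenever $\min_sd(g_0,\bar g_s)\le r,$ we have $d(g_t,\bar g_{t+t_0})\le Ce^{-\kappa t}$ for some $t_0$ and all $t\ge0.$
\end{enumerate}
\end{theorem}

Stable rhythms thus require no inhibition, delay, adaptation, electrical synapses or external input. The rate in Theorem \ref{theo:cycles} is a smoothed staircase with two steps.

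\subsection{Fluctuations of the finite system}
At an equilibrium $g=g^a,$ let $\cT_t$ be the semigroup of the linearized equation, defined in \eqref{eq:T} below. Put $\Delta\psi(x)=\psi(0)-\psi(x)+h\,g(\psi').$

\begin{theorem}\label{theo:fluct}
Grant Assumption \ref{ass}. Let $\cA$ be either $\{g^a\}$ with $J(a)=h$ and $J'(a)>0,$ or one of the orbits of Theorem \ref{theo:cycles}. Let the initial potentials be i.i.d., with a compactly supported law $g_0$ such that $d(g_t,\cA)\to0.$
\begin{enumerate}
\item For each $\eps>0$ there are $T,C,\kappa>0$ such that
$$\P\big(d(\mu^N_t,\cA)\le\eps\mbox{ for all }t\in[T,e^{\kappa N}]\big)\ge1-Ce^{-\kappa N}.$$
\item Let $\cA=\{g\}.$ There is $\kappa>0$ such that, if $t_N/\log N\to\infty$ and $t_N\le e^{\kappa N},$ the finite dimensional laws of $\sqrt N(\mu^N_{t_N+t}-g)(\varphi),$ $t\in\R,$ $\varphi\in C^3_b,$ converge to those of the centered stationary Gaussian process $\eta$ with
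\begin{equation}\label{eq:cov}
\E[\eta_t(\varphi)\eta_{t'}(\psi)]=\int_{-\infty}^{t\wedge t'}g\big(f\cdot\Delta\cT_{t-s}\varphi\cdot\Delta\cT_{t'-s}\psi\big)ds .
\end{equation}
\end{enumerate}
\end{theorem}

Exponentially long confinement was proved in \cite{lm} for strongly interacting neurons, and in \cite{cc} for diffusions near an equilibrium that is assumed to be linearly stable. The deduction of Theorem \ref{theo:fluct} from stability follows the same general principle. What Theorem \ref{theo:stab} adds is the range of parameters.

\begin{corollary}
Grant Assumption \ref{ass} and put $h_c=\inf_{a>0}J(a).$ For $h<h_c$ there is no active equilibrium. For almost every $h>h_c,$ the equilibrium with the largest spiking rate is exponentially stable, and Theorem \ref{theo:fluct} applies to it.
\end{corollary}

Indeed, $J(a)\ge a/\|f\|_\infty,$ so the largest solution of $J(a)=h$ has $J'(a)\ge0,$ and almost every $h$ is a regular value by Sard's theorem. We do not treat the case $J'(a)=0,$ and we do not prove that all activity dies out when $h<h_c.$

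\subsection{Plan of the paper}
Section \ref{sec:char} locates the zeros of $F,$ and Section \ref{sec:stab} completes the proof of Theorem \ref{theo:stab}. Theorem \ref{theo:cycles} is proved in Section \ref{sec:cycles}, which can be read independently, and Theorem \ref{theo:fluct} in Section \ref{sec:finite}. The proofs of three auxiliary lemmas are in the Appendix.

\section{The characteristic equation}\label{sec:char}
We use the following result of \cite{bmp}: \emph{if two independent nonnegative random variables have log-concave survival functions, then so has their sum.}

\begin{lemma}\label{lem:logconcave}
Let $G>0$ be a log-concave survival function on $\R_+$ with $G(0)=1,$ and let $\omega>0.$ Put
$$B(t)=\int_0^\infty G(t+u)(1-\cos\omega u)\,du,\qquad B_0(r)=\int_r^\infty B(t)dt .$$
Then $B_0$ is log-concave on $\R_+.$
\end{lemma}

\begin{proof}
By scaling we may take $\omega=1.$ Let $D(u)=u^2/2-1+\cos u.$ This function is positive and increasing on $(0,\infty),$ and it is log-concave because
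$$D'(u)^2-D(u)D''(u)=\big(u\cos\tfrac u2-2\sin\tfrac u2\big)^2 .$$
Let $Y$ and $Y_L$ be independent, with $\P(Y>t)=G(t)$ and $\P(Y_L>t)=D(L-t)/D(L)$ for $0\le t\le L.$ By the quoted result,
$$r\mapsto D(L)\,\P(Y+Y_L>L+r)=\int_0^LG(r+u)D'(u)du$$
is log-concave. As $L\to\infty$ it converges to $B_0(r),$ since $D'(u)=\int_0^u(1-\cos v)dv.$
\end{proof}

\begin{proposition}\label{prop:char}
Grant Assumption \ref{ass}. Then $F(0)=J'(a).$ The function $S$ changes sign at most once, from positive to negative. If $F(\xi+i\omega)=0$ with $\xi\ge0,$ then $F(\xi)\le0.$
\end{proposition}

\begin{proof}
Put $\ell_\infty=f(a/\alpha)>0.$ We have $0\le\ell_\infty-\ell(t)\le Ce^{-\alpha t}$ and $H(t)\le Ce^{-\ell_\infty t},$ so $S$ decays exponentially. Moreover $S(0)=1,$ and $H$ is log-concave because $\ell$ is nondecreasing.

{\bf Step 1.} The first identity goes back to \cite{hopf}. By Fubini's theorem,
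$$\hat\Psi(0)=\int_0^\infty H(v)\int_0^v\ell'(s)\frac{e^{\alpha s}-1}\alpha\,ds\,dv=\int_0^\infty H(v)\int_0^vf'(x_a(s))x_a(s)\,ds\,dv .$$
This equals $-a\,\partial_a\int H_a,$ whence $F(0)=J'(a).$

{\bf Step 2.} Suppose $\ell_\infty\le\alpha,$ so that $\rho(t)=e^{\alpha t}H(t)$ is nondecreasing. The function $E_t(u)=e^{\ell_\infty u}H(t+u)/H(t)-1$ is nondecreasing in $u$ and is $O(e^{-\alpha t}).$ An integration by parts gives
$$e^{\ell_\infty u}S(u)=1+E_0(u)+\int_0^\infty\rho(t)\,\partial_tE_t(u)dt=1-\int_0^\infty\rho'(t)E_t(u)dt .$$
This is nonincreasing in $u,$ which gives the sign property. It also gives $(z+\ell_\infty)F(z)=1-\hat n(z)$ with $n=-S'-\ell_\infty S\ge0.$ If $\hat n(\xi+i\omega)=1,$ then $\hat n(\xi)\ge1,$ that is, $F(\xi)\le0.$

{\bf Step 3.} From now on $\ell_\infty>\alpha.$ Put $k=\ell-\alpha.$ Integrating by parts in \eqref{eq:S},
$$S(u)=\int_0^\infty k(t)e^{\alpha t}H(t+u)dt .$$
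Choose $t_0\ge0$ such that $k\le0$ on $[0,t_0)$ and $k\ge0$ on $(t_0,\infty).$ By log-concavity, $H(t+u)/H(t_0+u)$ is nondecreasing in $u$ for $t<t_0$ and nonincreasing for $t>t_0.$ Hence $S(u)/H(t_0+u)$ is nonincreasing, which gives the sign property.

{\bf Step 4.} Let $\xi\ge0$ and, by symmetry, $\omega>0.$ Apply Lemma \ref{lem:logconcave} to $G(t)=e^{-\xi t}H(t).$ Put $p=\alpha+\xi$ and $A(t)=\int_0^\infty G(t+u)\sin\omega u\,du,$ so that $B'=-\omega A.$ Then
\begin{align*}
F(\xi)-\Re F(\xi+i\omega)&=\int_0^\infty k(t)e^{pt}B(t)dt,\\
-\Im F(\xi+i\omega)&=\int_0^\infty k(t)e^{pt}A(t)dt .
\end{align*}
Let $B_1(r)=\int_r^\infty e^{pt}B(t)dt$ and $A_1(r)=\int_r^\infty e^{pt}A(t)dt.$ Integrations by parts give $\omega A_1(r)=e^{pr}B(r)+pB_1(r)>0$ and
$$\frac{B_1(r)}{e^{pr}B(r)}=\frac{B_0(r)}{-B_0'(r)}\Big(1+p\int_0^\infty e^{pu}\frac{B_0(r+u)}{B_0(r)}du\Big).$$
Both factors on the right are nonincreasing in $r,$ because $B_0$ is log-concave. Hence $B_1/A_1$ is nonincreasing. With $\gamma=B_1(0)/A_1(0),$ the function $B_1-\gamma A_1$ is therefore nonpositive and vanishes at $0.$ Since $k'\ge0,$
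$$F(\xi)-\Re F(\xi+i\omega)+\gamma\Im F(\xi+i\omega)=\int_0^\infty k'(r)\,(B_1-\gamma A_1)(r)\,dr\le0 ,$$
and the last assertion follows.
\end{proof}

This proves the statements on $F$ in Theorem \ref{theo:stab}. Indeed, either $S\ge0$ and $F>0$ on $\R_+,$ or $S$ changes sign at some $u_0$ and $e^{\xi u_0}F(\xi)$ is strictly increasing in $\xi.$ Also $\xi F(\xi)\to1$ as $\xi\to\infty.$ So $F>0$ on $\R_+$ if $J'(a)>0,$ while for $J'(a)<0$ it has a single positive zero, beyond which it is positive. Finally, there is no zero on a line $\Re z=\xi\ge0$ on which $F(\xi)>0.$

\section{Stability and instability}\label{sec:stab}
Write $g=g^a.$ Let $P_t$ be the semigroup of one neuron with constant input $a,$ let $L$ be its generator, and put $\bar P_t\varphi=P_t\varphi-g(\varphi).$

\begin{lemma}\label{lem:P}
For $k\le3$ we have $\|\bar P_t\varphi\|_k\le Ce^{-\kappa t}\|\varphi\|_k.$
\end{lemma}

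The proof is in the Appendix. We now follow the Volterra approach of \cite{cormier}.

\begin{proof}[End of the proof of Theorem \ref{theo:stab}]
{\bf Step 1.} Let $\Theta(t)=h\,g((P_tf)'),$ and let $H^x$ be the survival function of the first spike when starting from $x.$ Since $H^{x_a(t)}(u)=H(t+u)/H(t),$ formula \eqref{eq:ga} gives $\Psi=-h\int\partial_xH^x\,g(dx).$ Conditioning on the first spike shows that $t\mapsto P_tf(x)$ has Laplace transform $(1-z\hat H^x(z))/(z\hat H(z))$ for $\Re z>0.$ Consequently,
\begin{equation}\label{eq:Theta}
F=\hat H\,(1-\hat\Theta)\quad\mbox{on }\{\Re z\ge0\}.
\end{equation}
Put $\nu_t=g_t-g,$ $y_t=h\nu_t(f)$ and $d_t=d(g_t,g).$ It\^o's formula gives
\begin{equation}\label{eq:duhamel}
\nu_t(\varphi)=\nu_0(P_t\varphi)+\int_0^ty_s\,g_s((P_{t-s}\varphi)')ds .
\end{equation}

{\bf Step 2.} Let $J'(a)>0.$ By \eqref{eq:Theta}, Lemma \ref{lem:P} and the Riemann--Lebesgue lemma, $1-\hat\Theta$ has no zero in $\{\Re z\ge-2\lambda\}$ for some small $\lambda>0.$ By the Paley--Wiener theorem \cite[Chapter 2]{gls}, the resolvent of $\Theta$ is then integrable against $e^{2\lambda t}dt.$ So the solution of $w(t)=g((P_t\varphi)')+\Theta*w(t)$ satisfies $|w(t)|\le Ce^{-2\lambda t}\|\varphi\|_1.$ We set
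\begin{equation}\label{eq:T}
\cT_t\varphi=\bar P_t\varphi+h\int_0^tw(s)\bar P_{t-s}f\,ds .
\end{equation}
Then $\|\cT_t\varphi\|_k\le Ce^{-2\lambda t}\|\varphi\|_k$ for $1\le k\le3,$ and
$$\partial_t\cT_t\varphi=L\cT_t\varphi+h\,g((\cT_t\varphi)')\,(f-g(f)).$$
It\^o's formula now gives
\begin{equation}\label{eq:duhamel2}
\nu_t(\varphi)=\nu_0(\cT_t\varphi)+h\int_0^t\nu_s(f)\,\nu_s((\cT_{t-s}\varphi)')ds .
\end{equation}
We bound $y$ by \eqref{eq:duhamel2} with $\varphi=f$ and insert the result in \eqref{eq:duhamel}. This yields
$$d_t\le Ce^{-2\lambda t}d_0+C\int_0^te^{-2\lambda(t-s)}d_s^2\,ds .$$
As long as $Cd_s\le\lambda,$ Gronwall's lemma gives $d_t\le Ce^{-\lambda t}d_0.$ This proves (1).

{\bf Step 3.} Let $J'(a)<0.$ By \eqref{eq:Theta}, $\hat\Theta(\xi_0)=1$ for some $\xi_0>0.$ Choose $\xi\in(0,\xi_0)$ such that $1-\hat\Theta$ has no zero on the line $\Re z=\xi,$ and let $\|\cdot\|$ be the norm of $L^2(e^{-2\xi t}dt).$ Suppose that $\sup_td_t\le r.$ By \eqref{eq:duhamel},
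$$y=y^0+\Theta*y+e,\qquad y^0_t=h\nu_0(P_tf),\qquad\|e\|\le Cr\|y\|<\infty .$$
Plancherel's theorem gives $\|y\|\le Cd_0+Cr\|y\|,$ so $\|y\|\le Cd_0$ if $r$ is small. Taking Laplace transforms at $\xi_0,$ we find $|\hat y^0(\xi_0)|=|\hat e(\xi_0)|\le Crd_0.$

The function $\psi=\int_0^\infty e^{-\xi_0t}\bar P_tf\,dt$ satisfies $hg(\psi')=1,$ so $\psi(x)\ne0$ for some $x\in[0,a/\alpha].$ For $g_0=(1-s)g+s\delta_x$ we have $\hat y^0(\xi_0)=hs\psi(x)$ and $d_0\le2s.$ If $r$ is small enough, this is a contradiction for every $s\in(0,1).$
\end{proof}

\section{Construction of stable cycles}\label{sec:cycles}
Rescaling time and potentials changes $(\alpha,h,f)$ into $(c_1\alpha,c_2h,c_1f(\cdot/c_2)).$ It is therefore enough to prove Theorem \ref{theo:cycles} for one pair $(\alpha,h).$ We use two small parameters: we first fix $\eps\le10^{-3},$ and then let $\beta\to0.$

\subsection{A closed equation for the input}
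We take $\alpha=\eps$ and
$$b=\frac{125}4,\qquad\delta=\frac{259}{36},\qquad\zeta=\frac{1289}{18},\qquad\theta=\frac12+\eps\delta,\qquad f_{\max}=\frac1{\beta\eps b}.$$
Let $f=f_\beta$ be smooth and nondecreasing, with $f(0)=0$ and
$$0<f\le\beta\mbox{ on }(0,\beta\theta/\eps],\quad f=\eps+\beta\mbox{ on }[\beta\theta/\eps+\beta^2,1],\quad f=f_{\max}\mbox{ on }[1+\beta^3,\infty).$$
We choose it to depend smoothly on $\beta>0,$ and we put
$$\chi=1-f/f_{\max},\qquad k_\beta=(f-\eps)/\beta,\qquad h=\int_0^\infty\chi(x)dx+\beta\eps\zeta .$$

We use the clock $\tau=\int_0^ta_sds$ and the unknown $q(\tau)=dt/d\tau=1/a_t.$ Only functions with values in a compact subset of $(\frac12,26)$ will be considered. We write $q_{[\tau]}$ for the history $s\mapsto q(\tau-s),$ $0\le s\le2.$

In this clock a potential moves at speed $1-\eps qx,$ it spikes at rate $qf(x),$ and mass is reset to $0$ at the constant rate $1/h.$ The speed exceeds $0.9$ on $[0,2].$ So for $\tau\ge2,$ every neuron in the support of $\chi$ was reset during $[\tau-2,\tau].$ On this support the law has density $(1-\beta u)/h,$ where
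\begin{equation}\label{eq:u}
\partial_\tau u+\partial_x\big((1-\eps qx)u\big)=q\,(k_\beta-fu),\qquad u(\tau,0)=0 .
\end{equation}
Hence $\cG_\beta(q_{[\tau]})=\int\chi(x)u(\tau,x)dx$ is a function of the history alone. The relation $a_t=hg_t(f)=hf_{\max}(1-g_t(\chi))$ becomes
\begin{equation}\label{eq:main}
\cF_\beta(q)(\tau):=\cG_\beta(q_{[\tau]})+\eps\zeta-\frac{\eps b}{q(\tau)}=0 .
\end{equation}

To describe the limit $\beta\to0,$ define $Q(s),$ $\sigma$ and $I,$ which all depend on $\tau,$ by
$$Q(s)=\int_0^sq(\tau-v)dv,\qquad\int_0^\sigma e^{-\eps Q(s)}ds=1,\qquad I=Q(\sigma).$$
The neuron now at potential $1$ was reset at $\tau-\sigma.$ For any function $y$ we write $y_\sigma(\tau)=y(\tau-\sigma(\tau)).$ Put
$$\cG_0(q_{[\tau]})=\int_0^\sigma[Q(s)-\theta q(\tau-s)]e^{-\eps Q(s)}ds=\int_0^\sigma Qe^{-\eps Q}ds-\frac\theta\eps(1-e^{-\eps I}).$$
This is a $C^1$ function of a continuous history. In the direction $y,$ the variation of $\sigma$ is
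\begin{equation}\label{eq:dsigma}
\eps e^{\eps I}\int_0^\sigma\Big(\int_s^\sigma e^{-\eps Q(v)}dv\Big)y(\tau-s)ds .
\end{equation}
The variation of $\cG_0$ is therefore $\int_0^2K_0(\tau,s)y(\tau-s)ds,$ with
\begin{equation}\label{eq:K}
K_0(\tau,s)=\indiq_{\{s<\sigma\}}\Big(\int_s^\sigma\big[1+\eps(I-Q(v)-\theta q_\sigma)\big]e^{-\eps Q(v)}dv-\theta e^{-\eps I}\Big).
\end{equation}
Differentiating in $\tau$ gives
\begin{equation}\label{eq:Gprime}
1-\sigma'=(1-\eps q)e^{\eps I},\qquad\cG_0'=(1-\theta)q+(1-\eps q)(\theta q_\sigma-I)-\eps q\,\cG_0 .
\end{equation}

\begin{lemma}\label{lem:beta}
Fix $\eps.$ For $\beta>0,$ $\cG_\beta$ is a smooth function of the history in $L^\infty(0,2).$ Its derivative is given by a kernel $K_\beta,$ which is bounded uniformly in the history and in small $\beta.$ On continuous histories, $(\cG_\beta,K_\beta)\in\R\times L^1(0,2)$ is jointly continuous in the history and in $\beta\ge0.$
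\end{lemma}

The proof is in the Appendix. Until Section \ref{sec:end} we take $\beta=0$ and let $\eps$ be small.

\subsection{The averaged equation}
We have $\sigma=1+\eps\int_0^1Q+O(\eps^2).$ Uniformly for $q$ bounded in $C^1,$ it follows that
\begin{equation}\label{eq:expansion}
\cF_0(q)=V*q+\eps\,\cB(q)+O(\eps^2),
\end{equation}
where $V(s)=(\frac12-s)\indiq_{[0,1]}(s)$ and
\begin{gather*}
\cB(q)=\cN(q)-\delta Q(1)+\zeta-b/q,\\
\cN(q)=-\int_0^1Q^2+\Big(Q(1)-\frac12q(\tau-1)\Big)\int_0^1Q+\frac14Q(1)^2 .
\end{gather*}

We shall use the following identity several times. If $Y(\tau)$ is the mean of $y$ over a window $[\tau-\sigma(\tau),\tau],$ then
\begin{equation}\label{eq:variance}
\frac d{d\tau}\int_{\tau-\sigma}^\tau|y(s)-Y(\tau)|^2ds=|y-Y|^2-(1-\sigma')|y_\sigma-Y|^2 .
\end{equation}
For $\sigma\equiv1,$ the equation $V*y=0$ implies $y+y_\sigma=2Y,$ so this derivative vanishes. Applied to $y=e^{z\tau},$ this shows that all zeros of
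$$\hat V(z)=\frac{z-2+(z+2)e^{-z}}{2z^2}$$
are imaginary. They are the numbers $i\omega$ with $\tan(\omega/2)=\omega/2,$ and they are simple. More precisely, $\hat V'(0)=\frac1{12},$ and at the other zeros
\begin{equation}\label{eq:roots}
\hat V'(z)=\frac1{2(2+z)},\qquad\frac{1-e^{-z}}z=\frac2{2+z}.
\end{equation}
\emph{We fix any one of the infinitely many $\omega>0$ with $\hat V(i\omega)=0.$} The next lemma, proved in the Appendix, controls resonances.

\begin{lemma}\label{lem:arith}
The number $\omega/2\pi$ is irrational. The only zeros of $\hat V$ in $i\omega\mathbb Z$ are $0$ and $\pm i\omega.$ Any other coset of $i\omega\mathbb Z$ contains at most two zeros, and if it contains two, they are at distance at least $3\omega.$
\end{lemma}

Suppose $V*q=0.$ Then $\int_0^1Q=\frac12Q(1)$ and $q(\tau-1)=Q(1)-\frac12\partial_\tau Q(1).$ Hence
\begin{equation}\label{eq:N}
\cN(q)=\frac1{16}(4+\partial_\tau)\big[Q(1)^2\big]-W,\qquad W=\int_0^1Q^2-\frac14Q(1)^2 .
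\end{equation}
Here $W$ does not depend on $\tau,$ by \eqref{eq:variance} applied to a primitive of $q.$

Now take $q=m+r\cos\omega\tau$ with $0<r<m,$ and put $D=\sqrt{m^2-r^2}.$ The time averages of $Q(1)^2$ and of $\int_0^1Q^2$ are $m^2+2r^2/(4+\omega^2)$ and $m^2/3+r^2/(4+\omega^2).$ So $\cN(q)$ has average $m^2/6.$ By \eqref{eq:roots} and \eqref{eq:N}, its first Fourier coefficient is $\frac r2\cdot\frac{m(4+i\omega)}{4(2+i\omega)}.$ The Fourier coefficients of $1/q$ are
\begin{equation}\label{eq:poisson}
\frac1D\Big(\frac{-r}{m+D}\Big)^{|j|},\qquad j\in\mathbb Z .
\end{equation}
The coefficients of order $0$ and $1$ of $\cB(q)$ are therefore
$$\cB_0=-U,\qquad\cB_1=-\frac r2\,\hat V'(i\omega)\,(4Z+i\varpi),$$
where
\begin{gather*}
U=\delta m-\frac{m^2}6-\zeta+\frac bD,\qquad Z=\delta-\frac m2-\frac{2b}{D(m+D)},\\
\varpi=-\omega\Big(\frac m2+\frac{4b}{D(m+D)}\Big).
\end{gather*}
Our constants were chosen for the point $(m,r,D)=(13,12,5).$ There $U=Z=0,$ $\varpi=\varpi_*:=-\omega(\frac{13}2+\frac{25}{18}),$ and
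\begin{gather*}
\partial_mU=\delta-\frac m3-\frac{bm}{D^3}=-\frac7{18},\qquad\partial_mZ=-\frac12+\frac{2b}{D^3}=0,\\
\partial_rZ=-\frac{2br(m+2D)}{D^3(m+D)^2}=-\frac{23}{54}.
\end{gather*}

On profiles $\phi=m+r\cos(\cdot+\psi),$ we define the \emph{averaged equation} by
\begin{equation}\label{eq:averaged}
\hat V'(ij\omega)\,(\dot\phi_j+ij\varpi_*\phi_j)+\cB_j=0,\qquad j=0,\pm1,
\end{equation}
where $\cB$ is evaluated at $q(\tau)=\phi(\omega\tau).$ It reads $\dot m=12U,$ $\dot r=4rZ,$ $\dot\psi=\varpi-\varpi_*.$ Thus $\phi_*=13+12\cos$ is an equilibrium, isolated up to rotations. The Jacobian $\mathcal J$ at $\phi_*$ has eigenvalues $-\frac{14}3,$ $-\frac{184}9$ and $0,$ the last with eigenvector $\phi_*'.$

We have to turn $\phi_*$ into an exact solution and to control all the other neutral modes. We look for $q(\tau)=\phi(\Omega\tau),$ with $\phi$ in the space $\mathbb X$ of continuous functions on $\T$ orthogonal to $\sin.$ We regard $\cF_\beta(q)$ as a function on $\T,$ denoted by $\cF_\beta(\phi,\Omega).$ For $\rho\le\frac15,$ let
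$$\cU_\rho=\big\{(\phi,\Omega):\ \phi\in\mathbb X,\ \|\phi-\phi_*\|_{C^1}\le\rho,\ |\Omega-\Omega_*|\le\rho\eps\big\},\qquad\Omega_*=\omega+\eps\varpi_* .$$
A sequence of triples $(\eps,\phi,\Omega)$ is \emph{admissible} if $\eps\to0$ and $(\phi,\Omega)\in\cU_\rho$ with $\rho\to0.$ We omit its index and pass to subsequences freely.

The linearization of $\cF_0$ at $q$ is
$$\cL y(\tau)=\eps c(\tau)y(\tau)+\int_0^2K_0(\tau,s)y(\tau-s)ds,\qquad c=b/q^2 .$$
We apply it to complex functions of the form
\begin{equation}\label{eq:floquet}
y(\tau)=e^{\lambda\tau}v(\Omega\tau),\qquad\Re\lambda\ge0,\quad|\Im\lambda|\le\Omega/2 ,
\end{equation}
and we write $\cL y=e^{\lambda\tau}(\cL_\lambda v)(\Omega\tau)$ and $\|y\|=\|v\|=\|v\|_{L^2(\T)}.$

\subsection{High frequencies}
As in \eqref{eq:variance}, $Y$ denotes the mean of $y$ over $[\tau-\sigma,\tau].$

\begin{lemma}\label{lem:high}
Along an admissible sequence, let $y\in C^1$ be of the form \eqref{eq:floquet}, with $\|y\|=1$ and
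\begin{equation}\label{eq:high}
y+y_\sigma-2Y=-\eps R,\qquad R=2cy'+p_0y+p_1y_\sigma+e .
\end{equation}
Suppose that $\|e\|$ is bounded, that $p_0,p_1$ are real continuous functions of $\Omega\tau\in\T$ which converge uniformly, and that the average of $p_1-p_0$ tends to $25/9.$ Then $\lambda$ is bounded, and we cannot have both $\|e\|\to0$ and $v\to0$ weakly.
\end{lemma}

\begin{proof}
Write $\langle w\rangle$ for the average of $e^{-2\tau\Re\lambda}w(\tau)$ over a period, so that $\langle w'\rangle=2\Re\lambda\,\langle w\rangle.$ The left side of \eqref{eq:variance} thus has a nonnegative average. Since $y_\sigma-Y=-(y-Y)-\eps R,$ we obtain
\begin{equation}\label{eq:energy}
2\Re\langle R\,\overline{(y-Y)}\rangle+\eps\|R\|^2\le\langle\eps^{-1}\sigma'\,|y_\sigma-Y|^2\rangle .
\end{equation}
By \eqref{eq:Gprime}, $\sigma'/\eps$ converges uniformly, and so does $c'.$ Both have average zero. An integration by parts gives
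\begin{equation}\label{eq:ipp}
\Re\langle2cy'\overline{(y-Y)}\rangle=\big\langle(2c\Re\lambda-c')(|y|^2-2\Re\,y\overline Y)\big\rangle+\Re\langle2cy\overline{Y'}\rangle ,
\end{equation}
where $\sigma Y'=y-Y-(1-\sigma')(y_\sigma-Y).$ Now $\|y_\sigma\|,$ $\|Y'\|$ and $(1+\Re\lambda)\|Y\|$ are bounded. Hence \eqref{eq:energy} yields $\Re\lambda+\eps\|R\|^2\le C.$ In particular $\|\eps R\|\to0.$

Suppose now that $\|e\|\to0$ and $v\to0$ weakly. Then $Y,$ $y+y_\sigma$ and $Y'-2y$ tend to $0$ in norm. Since $\|y+y_\sigma\|\to0$ and $\sigma\to1$ in $C^1,$ we have $\Re\lambda\to0,$ and every weak limit of the probability densities $|v|^2$ is invariant under the rotation by $\omega.$ By Lemma \ref{lem:arith}, this limit is the uniform measure. Passing to the limit in \eqref{eq:energy} and \eqref{eq:ipp}, we see that the limiting average of $4c+p_0-p_1$ is nonpositive. But the average of $c$ tends to $bm/D^3=\frac{13}4,$ and $13>\frac{25}9.$
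\end{proof}

We apply this lemma in two situations. First, linearizing \eqref{eq:Gprime} with the help of \eqref{eq:dsigma} gives
\begin{equation}\label{eq:Lprime}
2(\cL y)'=y+y_\sigma-2Y+\eps\big(2cy'+p_0y+p_1y_\sigma+\mathcal Ky\big),
\end{equation}
where
$$p_0=2c'-2\delta+2(I-\theta q_\sigma-\cG_0),\qquad p_1=2\delta-2\theta q .$$
Here $\mathcal Ky(\tau)$ is an integral of $y(\tau-s)$ over $s\in[0,\sigma],$ against a kernel that is uniformly bounded and uniformly Lipschitz in $s.$ So $\|\mathcal Ky\|\le C\|y\|,$ and $\|\mathcal Ky\|\to0$ if $\lambda$ is bounded and $v\to0$ weakly. As $\cG_0\to0,$ the average of $p_1-p_0$ tends to $4\delta-26=\frac{25}9.$

Second, let $q$ be smooth and $y=q''.$ We differentiate \eqref{eq:Gprime} twice, using $\sigma''=O(\eps),$ $I''=Y+O(\eps)$ and $(-b/q)'''=cy'+3c'y+O(1).$ This gives
\begin{equation}\label{eq:third}
2\cF_0(q)'''=y+y_\sigma-2Y+\eps\big(2cy'+\tilde p_0y+\tilde p_1y_\sigma+O(1)\big),
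\end{equation}
with $\tilde p_0=p_0+4c'$ and $\tilde p_1=p_1-2\sigma'/\eps+O(\eps).$ All the $O$ terms are controlled by $\|q\|_{C^1},$ and the limiting averages of the coefficients are unchanged.

\subsection{Low frequencies}
In the next statement, the difference quotient means the derivative in $\lambda$ when $\lambda=0.$

\begin{proposition}\label{prop:linear}
There is $\rho>0$ such that the following holds for $\eps\le\rho,$ $(\phi,\Omega)\in\cU_\rho,$ $\lambda$ as in \eqref{eq:floquet} and $v$ continuous.
\begin{enumerate}
\item If $\cL_\lambda v=0$ and $v\ne0,$ then $|\lambda|\le\eps.$
\item If $|\lambda|\le\eps,$ $v$ is orthogonal to $\sin,$ and $\cL_\lambda v+\gamma\frac{\cL_\lambda-\cL_0}\lambda\phi'=0$ with $\gamma\in\mathbb C,$ then $v=0$ and $\gamma=0.$
\end{enumerate}
\end{proposition}

\begin{proof}
Otherwise there are counterexamples along an admissible sequence. By their equation, the functions $v$ are $C^1.$

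{\bf Step 1.} Suppose that $\lambda\to\lambda^\infty$ and that $v\to v^\infty$ weakly. Put $z_j=\lambda^\infty+ij\omega,$ $q_*=\phi_*(\omega\,\cdot)$ and $y^\infty=e^{\lambda^\infty\tau}v^\infty(\omega\tau).$ By \eqref{eq:K}, $(K_0-V)/\eps$ converges uniformly on $\{s\le1\}.$ The contribution of $1<s<\sigma$ to $\cL y/\eps$ converges weakly to $-\frac12y^\infty(\tau-1)\int_0^1Q.$ Together with $cy^\infty,$ these terms add up to $D\cB(q_*)y^\infty.$ So for each $j,$
\begin{equation}\label{eq:modes}
(\cL_\lambda v)_j=\hat V(\lambda+ij\Omega)\,v_j+\eps\,(D\cB(q_*)y^\infty)_j+o(\eps),
\end{equation}
where the last index $j$ denotes the coefficient of $e^{z_j\tau}.$

{\bf Step 2.} Consider counterexamples to (1), with $\|v\|=1.$ By \eqref{eq:Lprime} and Lemma \ref{lem:high}, $\lambda$ is bounded and $v^\infty\ne0.$ By \eqref{eq:modes}, $v_j^\infty$ vanishes unless $j$ belongs to $\mathcal R=\{j:\hat V(z_j)=0\}.$ Since the zeros are simple and imaginary, \eqref{eq:modes} also shows that $(\lambda-\lambda^\infty)/\eps$ has a finite limit $\Lambda,$ with $\Re\Lambda\ge0,$ and
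\begin{equation}\label{eq:reduced}
\hat V'(z_j)(\Lambda+ij\varpi_*)\,v^\infty_j+(D\cB(q_*)y^\infty)_j=0,\qquad j\in\mathcal R .
\end{equation}
If $\lambda^\infty=0,$ this says $\mathcal Jv^\infty=\Lambda v^\infty.$ Then $\Lambda=0,$ which contradicts $|\lambda|>\eps.$

Let $\lambda^\infty\ne0.$ By Lemma \ref{lem:arith}, $\mathcal R$ consists of one index, or of two indices at distance at least $3.$ We compute $D\cN(q_*)e^{z_j\tau}$ by polarizing \eqref{eq:N}. The term coming from $W$ is constant and has frequencies $z_j,z_{j\pm1}\ne0,$ so it vanishes. What remains is $\frac{13(4+z_j)}{4(2+z_j)}e^{z_j\tau},$ plus terms with indices $j\pm1\notin\mathcal R.$ Using \eqref{eq:roots} and the values of $\delta$ and $\varpi_*,$ equation \eqref{eq:reduced} becomes
\begin{equation}\label{eq:two}
\Lambda'v^\infty_j+2(2+z_j)(Mv^\infty)_j=0,\qquad M_{jl}=c_{j-l}-\tfrac{25}{36}\indiq_{\{j=l\}},\quad j,l\in\mathcal R .
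\end{equation}
Here $\Lambda'=\Lambda-\lambda^\infty\varpi_*/\omega$ has nonnegative real part, and the $c_j$ are the Fourier coefficients of $b/\phi_*^2.$ Differentiating \eqref{eq:poisson} in $m$ gives
$$c_j=\tfrac14\big(-\tfrac23\big)^{|j|}(13+5|j|).$$
Thus $c_0-\frac{25}{36}=c_2>|c_j|$ for $|j|\ge3,$ and $M$ is positive definite. Multiply \eqref{eq:two} by $\overline{(Mv^\infty)_j},$ sum over $j$ and take real parts. We get $Mv^\infty=0,$ a contradiction.

{\bf Step 3.} Consider counterexamples to (2), with $\|v\|+|\gamma|/\eps=1,$ $\lambda/\eps\to\Lambda$ and $\gamma/\eps\to\gamma^\infty.$ The function $\frac{\cL_\lambda-\cL_0}\lambda\phi'$ is bounded in $C^1,$ and its Fourier coefficients tend to $\hat V'(ij\omega)(\phi'_*)_j.$ By \eqref{eq:modes}, $v^\infty$ is a combination of $1$ and $\cos,$ and
$$(\Lambda-\mathcal J)v^\infty+\gamma^\infty\phi_*'=0 .$$
Modulo $\phi_*',$ the eigenvalues of $\mathcal J$ are negative. Hence $v^\infty=0$ and $\gamma^\infty=0.$ Then $\|v\|\to1,$ and \eqref{eq:Lprime} contradicts Lemma \ref{lem:high}.
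\end{proof}

\subsection{Periodic solutions}
For $\rho$ as above and $\eps\le\rho,$ Proposition \ref{prop:linear} has the following consequence.

\begin{lemma}\label{lem:persist}
Let $\mathcal H_s(\phi,\Omega)\in C(\T)$ and $D_\phi\mathcal H_s$ be jointly continuous in $(s,\phi,\Omega),$ with $\phi\in\mathbb X.$ Suppose that $\mathcal H_{s_0}-\cF_0$ does not depend on $(\phi,\Omega),$ and that $\mathcal H_{s_0}$ vanishes at $(\phi^0,\Omega^0)\in\cU_\rho.$ Then for $s$ near $s_0,$ $\mathcal H_s$ has a zero, which tends to $(\phi^0,\Omega^0)$ in $\mathbb X\times\R$ as $s\to s_0.$
\end{lemma}

\begin{proof}
As $\phi^0$ is $C^1,$ the derivative $w=\partial_\Omega\cF_0(\phi^0,\Omega^0)=\partial_\lambda\cL_\lambda|_{\lambda=0}(\phi^0)'$ exists. The operator $\cL_0$ is the sum of an invertible and a compact operator. So $(v,\gamma)\mapsto\cL_0v-\gamma w$ is Fredholm of index $0$ from $\mathbb X\times\R$ to $C(\T),$ and it is bijective by Proposition \ref{prop:linear} (2).

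The implicit function theorem then solves $\mathcal H_s(\phi,\Omega)=\gamma w$ for $(\phi,\gamma),$ continuously in $(s,\Omega).$ At $s=s_0$ we have $\gamma=(\Omega-\Omega^0)(1+o(1)),$ which changes sign. The intermediate value theorem concludes the proof.
\end{proof}

Let $q$ be a solution of \eqref{eq:main} with period $P.$ Its \emph{monodromy operator} advances histories in $L^\infty(0,2)$ by the time $P,$ under the linearized equation
$$\eps c(\tau)y(\tau)+\int_0^2K_\beta(\tau,s)y(\tau-s)ds=0 .$$
Solutions issued from a bounded set are equicontinuous on compact subsets of $\tau>0.$ So the $l$-th power of this operator is compact as soon as $lP>2.$ We call $q$ \emph{linearly stable} if $1$ is an algebraically simple eigenvalue and the rest of the spectrum lies in the open unit disc.

\begin{proposition}\label{prop:exist}
For small $\rho$ and all small enough $\eps,$ the equation $\cF_0(\phi,\Omega)=0$ has a linearly stable solution in $\cU_\rho.$
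\end{proposition}

\begin{proof}
For $s\in[0,1]$ we consider
\begin{equation}\label{eq:homotopy}
\cF_0(\phi,\Omega)=s\,\cF_0(\phi_*,\Omega_*).
\end{equation}
The right side is $O(\eps)$ in $C^3.$ Its Fourier coefficients of order $0,\pm1$ are $o(\eps),$ since $\phi_*$ is an equilibrium of \eqref{eq:averaged}. By \eqref{eq:Gprime}, continuous solutions are smooth, and for fixed $\eps$ their uniform convergence implies convergence in $C^1.$

{\bf Step 1.} If $\rho$ is small and $\eps\le\rho,$ all solutions in $\cU_\rho$ satisfy $\|\phi''\|\le1/\rho.$ Otherwise $\|q''\|\to\infty$ along an admissible sequence. Then $q''/\|q''\|$ tends weakly to $0,$ because $q'$ is bounded, and \eqref{eq:third} contradicts Lemma \ref{lem:high}. We fix such a $\rho,$ so small that Proposition \ref{prop:linear} holds and that $\phi_*$ is the only equilibrium of \eqref{eq:averaged} in $\mathbb X$ within distance $\rho.$

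{\bf Step 2.} For small $\eps,$ all solutions in $\cU_\rho$ lie in $\cU_{\rho/2}.$ Indeed, as $\eps\to0,$ Step 1 lets us extract a limit of $(\phi,(\Omega-\omega)/\eps)$ in $C^1\times\R.$ By \eqref{eq:expansion} and Lemma \ref{lem:arith}, the limit of $\phi$ has the form $m+r\cos.$ Dividing the coefficients of order $0$ and $1$ of \eqref{eq:homotopy} by $\eps,$ we find $U=Z=0$ and $(\Omega-\omega)/\eps\to\varpi(m,r).$ As $(13,12)$ is a nondegenerate zero of $(U,Z),$ the limit is $(\phi_*,\varpi_*)$ if $\rho$ was chosen small.

The set of $s$ for which \eqref{eq:homotopy} has a solution in $\cU_\rho$ contains $1.$ It is closed by Step 1, and open by what we just proved and Lemma \ref{lem:persist}. Hence it contains $0.$

{\bf Step 3.} For the resulting solution, $\cL_0\phi'=0.$ An eigenvalue $e^{\lambda P}\ne1$ of modulus at least $1$ would give a nonzero solution of $\cL_\lambda\tilde v=0.$ Then $|\lambda|\le\eps$ by Proposition \ref{prop:linear} (1). Writing $\tilde v=v+\gamma\phi'/\lambda$ with $v$ orthogonal to $\sin,$ we contradict part (2).

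If $1$ were not algebraically simple, $\cL y=0$ would have a solution $y=v(\Omega\tau)+\gamma\tau\phi'(\Omega\tau)$ with $v$ orthogonal to $\sin$ and $(v,\gamma)\ne0.$ This contradicts part (2) with $\lambda=0.$
\end{proof}

\subsection{Proof of Theorem \ref{theo:cycles}}\label{sec:end}
{\bf Step 1.} The constants $b,\delta,\zeta$ do not depend on $\omega.$ We choose $n$ values of $\omega,$ and we fix $\eps$ so small that Proposition \ref{prop:exist} applies to all of them and gives distinct values of $\Omega.$ By Lemma \ref{lem:beta} and the continuity of dilations in $L^1,$ Lemma \ref{lem:persist} applies to the family $\cF_\beta.$ So for small $\beta>0,$ equation \eqref{eq:main} has $n$ periodic solutions with distinct minimal periods. Each of them, say $\bar q,$ is close to $13+12\cos\Omega\tau,$ and thus $\max\bar q>20\min\bar q.$

{\bf Step 2.} We return to the original time and put $\bar a_t=1/\bar q.$ Under this input, let $x(s,t)$ and $H(s,t)$ be the potential and the survival probability at time $t$ of a neuron reset at time $s.$ Define the periodic family of measures
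\begin{equation}\label{eq:lastspike}
\bar g_t=\frac1h\int_{-\infty}^t\bar a_sH(s,t)\,\delta_{x(s,t)}\,ds .
\end{equation}
Equation \eqref{eq:main} says that $\bar a_t=hf_{\max}(1-\bar g_t(\chi)).$ Hence
$$\frac d{dt}\bar g_t(1)=\frac{\bar a_t}h-\bar g_t(f)=f_{\max}\,(1-\bar g_t(1)).$$
By periodicity $\bar g_t(1)=1,$ and so $\bar a_t=h\bar g_t(f).$ Thus $\bar g$ solves the forward equation of a neuron with input $\bar a,$ and it is a periodic solution of \eqref{eq:limit} satisfying (1). In particular $\bar q$ is $C^1.$

{\bf Step 3.} By Lemma \ref{lem:beta}, Gronwall's lemma and equicontinuity, a fixed compact power of the monodromy operator converges in norm as $\beta\to0.$ The eigenvalue $1$ persists, with eigenfunction $\bar q'.$ So $\bar q$ is linearly stable for small $\beta,$ which we now fix.

By Lemma \ref{lem:beta}, $\cG_\beta$ is smooth on $L^\infty$ and Lipschitz for the $L^1$ norm. Picard iteration shows that the map $\Phi$ which advances a history by the time $lP$ under \eqref{eq:main} is well defined and $C^1$ near $\bar q_{[0]}.$ It fixes each $\bar q_{[s]}.$ For $l$ large, $D\Phi(\bar q_{[0]})$ is within $\frac14$ of the spectral projection $v\mapsto\pi(v)\bar q'_{[0]}.$ For small $s$ and $v,$ it follows that
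$$\Phi(\bar q_{[s]}+v)=\bar q_{[s+\pi(v)]}+\tilde v,\qquad\|\tilde v\|_\infty\le\tfrac12\|v\|_\infty .$$
By iteration, a solution issued near $\bar q_{[0]}$ stays near $\bar q,$ and $|q(\tau)-\bar q(\tau+\tau_0)|\le Ce^{-\kappa\tau}$ for some $\tau_0.$ The same holds near each $\bar q_{[s]}.$

{\bf Step 4.} By \eqref{eq:lip}, it suffices to prove (2) for $g_0$ near $\bar g_0.$ The corresponding $q$ is then close to $\bar q$ on $[0,2].$ Afterwards it solves \eqref{eq:main} as long as it stays in $(\frac12,26),$ hence forever by Step 3. In the original time, this gives $|a_t-\bar a_{t+t_0}|\le Ce^{-\kappa t}$ for some $t_0.$

For both solutions, the neurons without a spike in $[t/2,t]$ have exponentially small mass. The others contribute to the law as in \eqref{eq:lastspike}, with the integral restricted to $[t/2,t].$ This contribution is Lipschitz in the input on that interval, with a constant polynomial in $t.$ Hence $d(g_t,\bar g_{t+t_0})\le Ce^{-\kappa t}.$ \qed

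\section{The finite system}\label{sec:finite}
This section contains the proof of Theorem \ref{theo:fluct}. A spike of neuron $i$ changes $\mu^N(\psi)$ by
\begin{equation}\label{eq:jump}
\frac1N\big(\psi(0)-\psi(X^{N,i})+h\mu^N(\psi')\big)+O(N^{-2}\|\psi\|_2).
\end{equation}
The total number of spikes is dominated by a Poisson process of rate $N\|f\|_\infty.$

{\bf Step 1.} Fix $T,R,\eps>0.$ Start from any configuration in $[0,R]^N,$ and let $\tilde g$ solve \eqref{eq:limit} with $\tilde g_0=\mu_0^N.$ We claim that, uniformly in the configuration,
\begin{equation}\label{eq:conc}
\P\Big(\sup_{t\le T}d(\mu^N_t,\tilde g_t)>\eps\Big)\le Ce^{-\kappa N}.
\end{equation}
Let $P_{s,t}$ be the transition operators of one neuron with input $h\tilde g_s(f).$ Conditioning on the first spike shows that they are uniformly bounded on $C^2_b$ for $t\le T.$ By It\^o's formula and \eqref{eq:jump},
$$(\mu^N_t-\tilde g_t)(\varphi)=h\int_0^t(\mu^N_s-\tilde g_s)(f)\,\mu^N_s((P_{s,t}\varphi)')ds+M_{t,\varphi}+O(1/N).$$
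Here $M_{t,\varphi}$ is the terminal value of a martingale whose jumps and bracket are $O(1/N).$

Take a time grid of mesh $\eps'.$ Outside an event of exponentially small probability, each cell contains at most $2N\|f\|_\infty\eps'$ spikes. Then all potentials stay in a fixed compact set, and $(\mu^N_t-\tilde g_t)(\varphi)$ varies by $O(\eps')$ on each cell. Choose a finite family in $C^2_b$ which contains $f$ and approximates the unit ball of $C^1_b$ within $\eps/4$ on that compact set. By Bernstein's inequality for martingales, $|M_{t,\varphi}|\le\eps'$ for all grid points and all $\varphi$ in the family, again up to an exponentially small probability. We apply Gronwall's lemma for $\varphi=f,$ and then the displayed identity for the other $\varphi.$ For small $\eps',$ this gives \eqref{eq:conc}.

{\bf Step 2.} By Theorems \ref{theo:stab} and \ref{theo:cycles} and by \eqref{eq:lip}, there are $r$ and $T_1$ with the following property. Solutions starting within $r$ of $\cA$ stay within $\eps/2$ of $\cA,$ and they are within $r/2$ at time $T_1.$ We may assume $e^{-\alpha T_1}\le\frac12.$ Choose $T$ with $d(g_T,\cA)\le r/2,$ and a large $R\ge4h\|f\|_\infty T_1.$

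Call a configuration good if it lies in $[0,R]^N$ and its empirical measure is within $r$ of $\cA.$ By the exponential concentration of $\mu_0^N,$ \eqref{eq:lip} and \eqref{eq:conc}, $X^N_T$ is good with probability at least $1-Ce^{-\kappa N}.$ With the same probability, a good configuration stays within $\eps$ of $\cA$ during the time $T_1$ and is then good again. A union bound over $e^{\kappa N/2}$ such intervals proves (1).

{\bf Step 3.} Let $\cA=\{g\}$ and $\nu_t=\mu^N_t-g.$ Fix a small $\eps,$ take $T$ from (1), and let $\tau_N$ be the first time after $T$ at which $d(\mu^N_t,g)>\eps.$ As in \eqref{eq:duhamel2}, for $t\ge T$ and $\|\varphi\|_2\le1,$
\begin{equation}\label{eq:mild}
\nu_t(\varphi)=\nu_T(\cT_{t-T}\varphi)+h\int_T^t\nu_s(f)\,\nu_s((\cT_{t-s}\varphi)')ds+M_{t,\varphi}+O(1/N).
\end{equation}
Now $M_{t,\varphi}$ is the compensated sum over $s\in(T,t]$ of the jumps \eqref{eq:jump} with $\psi=\cT_{t-s}\varphi.$ As $\cT_t$ decays like $e^{-2\lambda t},$ the error term and the bound $\E M_{t,\varphi}^2\le C/N$ are uniform in $t.$

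For $m_t=\|\nu_t(f)\indiq_{\{t<\tau_N\}}\|_{L^2(\P)},$ we obtain
$$m_t\le Ce^{-2\lambda(t-T)}+C\eps\int_T^te^{-2\lambda(t-s)}m_sds+CN^{-1/2}.$$
We take $\eps$ with $C\eps\le\lambda,$ apply Gronwall's lemma, and insert the result in \eqref{eq:mild}. This gives
\begin{equation}\label{eq:L2}
\|\nu_t(\varphi)\indiq_{\{t<\tau_N\}}\|_{L^2(\P)}\le C\big(e^{-\lambda(t-T)}+N^{-1/2}\big)\|\varphi\|_2 .
\end{equation}

Let $\varphi\in C^3_b,$ and consider \eqref{eq:mild} at time $t_N+t.$ By (1), $\P(\tau_N\le t_N+t)\to0$ if $\kappa$ is small. By \eqref{eq:L2}, the Cauchy--Schwarz inequality and $t_N/\log N\to\infty,$ all terms on the right except the martingale are $o(N^{-1/2})$ in probability. After multiplication by $\sqrt N,$ the martingales have jumps $O(N^{-1/2}).$ By \eqref{eq:jump} and \eqref{eq:L2}, their brackets converge in probability to \eqref{eq:cov}. The martingale central limit theorem \cite[Chapter VIII]{js} proves (2). \qed

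\section{Appendix}
\subsection{Proof of Lemma \ref{lem:P}}
Between spikes, the potential started from $x$ equals $xe^{-\alpha t}+x_a(t)\ge x_a(t).$ So $P_sf(x)\ge e^{-2\|f\|_\infty}\ell(1)>0$ for $s\in[1,2].$ Decomposing according to the last spike, we see that the law at time $2$ dominates a fixed multiple of $\int_1^2\delta_{x_a(2-s)}ds,$ whatever $x.$ Doeblin's theorem gives the case $k=0.$

Conditioning on the first spike,
$$\bar P_t\varphi(x)=H^x(t)\big[\varphi(xe^{-\alpha t}+x_a(t))-g(\varphi)\big]-\int_0^t\partial_sH^x(s)\,\bar P_{t-s}\varphi(0)\,ds .$$
The functions $H^x(t)$ and $\partial_tH^x(t),$ and their first three derivatives in $x,$ are bounded by $CH(t)\le Ce^{-\ell_\infty t}.$ Differentiating in $x$ gives the other cases. \qed

\subsection{Proof of Lemma \ref{lem:beta}}
Along the characteristics of \eqref{eq:u} we find $1-\beta u=e^{-\beta L_\beta},$ with
$$L_\beta(\tau,x)=\int_0^xk_\beta(z)\,\frac{q(\tau_z)}{1-\eps zq(\tau_z)}\,dz .$$
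Here $\tau_z$ is the time at which the characteristic through $(\tau,x)$ was at $z.$ On $[0,1+\beta^3],$ the measures $k_\beta(z)dz$ are bounded in total variation and converge weakly to $\indiq_{[0,1]}dz-\theta\delta_0.$ So $u$ is uniformly bounded there.

If $\beta\to0$ and the history converges uniformly to a continuous one, then $u$ converges locally uniformly in $0<x<1.$ At $x=\int_0^se^{-\eps Q}$ its limit is $u_0(\tau,x)=Q(s)-\theta q(\tau-s).$ Hence $\cG_\beta\to\int_0^1u_0\,dx=\cG_0.$

For $\beta>0,$ let $\psi_s(x)$ be the probability that a neuron at $x$ at time $\tau-s$ does not spike before $\tau,$ multiplied by the value of $\chi$ at its final potential. Then $\beta\cG_\beta=\int\chi-\int_0^2\psi_s(0)ds.$ In this expression $q$ appears only inside integrals and smooth functions, so $\cG_\beta$ is smooth on $L^\infty.$

The variation of $u$ in the direction $y$ solves the homogeneous part of \eqref{eq:u} with the source $y\,[k_\beta-fu+\eps\partial_x(xu)].$ By Duhamel's formula and an integration by parts,
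$$K_\beta(\tau,s)=\int\psi_s(x)\,[k_\beta(x)-f(x)u(\tau-s,x)]\,dx-\eps\int x\,u(\tau-s,x)\,\psi_s'(x)\,dx .$$
The function $\psi_s$ is nonincreasing, takes values in $[0,1],$ and vanishes beyond $1+\beta^3.$ So $K_\beta$ is uniformly bounded.

In the limit considered above, $\psi_s$ eventually vanishes if $s>\sigma.$ For $0<s<\sigma,$ put $x_s=e^{\eps Q(s)}\int_s^\sigma e^{-\eps Q}\in(0,1).$ Then $\psi_s\to e^{-\eps Q(s)}\indiq_{[0,x_s)},$ uniformly away from $x_s.$ Therefore
$$K_\beta(\tau,s)\to e^{-\eps Q(s)}\Big[x_s-\theta-\eps\int_0^{x_s}u_0(\tau-s,x)dx+\eps x_su_0(\tau-s,x_s)\Big].$$
Substituting $u_0$ gives \eqref{eq:K}. Dominated convergence yields convergence in $L^1.$ \qed

\subsection{Proof of Lemma \ref{lem:arith}}
Put $w=\omega/2,$ so that $\tan w=w$ and $e^{2iw}=(1+iw)/(1-iw).$ By Lindemann's theorem, $w$ and $e^{2iw}$ cannot both be algebraic. By this relation, both are then transcendental. In particular $\omega/2\pi$ is irrational.

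Let $2i\nu$ and $2i(\nu+jw)$ be zeros of $\hat V,$ with $j\ne0.$ The subtraction formula for the tangent gives
\begin{equation}\label{eq:cot}
R_j(w)=\nu+\frac{1+\nu^2}{jw},
\end{equation}
where $R_j\in\mathbb Q(X)$ is defined by $R_j(\tan u)=\cot ju.$ For $j=\pm1$ this reads $\nu(\nu\pm w)=0,$ and for $j=\pm2$ it reads $(\nu\pm w)^2=0.$ So if $|j|\le2,$ both zeros lie in $\{0,\pm i\omega\}.$

Next, $\nu\in\mathbb Q(w)$ forces $|j|\le2.$ Indeed, if $\nu=A(w)$ with $A\in\mathbb Q(X),$ then transcendence gives $R_j=A+(1+A^2)/(jX)$ identically. For $|j|\ge3,$ the left side has a simple pole at $\tan(\pi/j)\ne0.$ The right side is regular there or has a pole of even order, which is a contradiction.

Taking $\nu=0$ settles the case of $i\omega\mathbb Z.$ If a coset contains three zeros, then \eqref{eq:cot} for two values $j\ne l$ gives $(j-l)\nu=jR_j(w)-lR_l(w).$ Hence $\nu\in\mathbb Q(w),$ and the coset is $i\omega\mathbb Z.$ \qed

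\end{document}
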